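\documentclass[10pt,oneside,reqno]{amsart}

\usepackage[a4paper,left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}

\title[The group $(\Z/4)^4$ and the Fermat quartic]{The group $(\Z/4)^4$ and the Fermat quartic threefold:\\ a short proof of Loginov's theorem}
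\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loginov proved that every faithful action of $G=(\Z/4)^4$ on a rationally
connected threefold is birational to the diagonal action on the Fermat
quartic, and that this quartic is the only terminal $G\Q$-Fano threefold.
We give a short proof that uses no classification results. A congruence
for equivariant Euler characteristics, taken in the representation ring
of $G$ modulo two, produces the five Fermat coordinates directly.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex. Finite subgroups of the Cremona
group $\Cr_n(\C)=\Bir(\PP^n)$ are usually studied through the equivariant
minimal model program, which applies equally well to all rationally
connected varieties. For abelian groups, the case $n=2$ is due to Blanc
\cite{Blanc}. The case $n=3$ was settled in the series of papers
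\cite{LoginovI,LPZ,Loginov,LoginovIII}. It turns out that exactly four
finite abelian groups act faithfully on some rationally connected threefold
but on no rational one. One of them is $G=(\Z/4)^4$.

This group acts on the Fermat quartic
\begin{equation}
\label{eq-fermat}
X_4=\{x_0^4+x_1^4+x_2^4+x_3^4+x_4^4=0\}\subset\PP^4,
\end{equation}
its $j$-th generator multiplying $x_j$ by $\zeta=\sqrt{-1}$ for
$j=1,\ldots,4$. Our purpose is to give a simple proof of the following
theorem of Loginov.

\begin{theorem}[{\cite[Theorem~1.3]{Loginov}}]
\label{thm-main}
Suppose that $G=(\Z/4)^4$ is a subgroup of $\Bir(X)$ for a rationally
connected threefold $X$. Then there are a birational map
$\varphi\colon X\dashrightarrow X_4$ and an automorphism $\alpha$ of $G$
with $\varphi\circ g=\alpha(g)\circ\varphi$ for all $g\in G$. When $X$ is
a terminal $G\Q$-Fano threefold, the map $\varphi$ is an isomorphism.
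\end{theorem}

\begin{corollary}
\label{cor-cremona}
The group $\Cr_3(\C)$ has no subgroup isomorphic to $(\Z/4)^4$.
\end{corollary}

The proof in \cite{Loginov} rests on several classifications. It uses those
of abelian subgroups of $\Cr_2(\C)$ \cite{Blanc}, of abelian groups acting
on terminal threefold singularities \cite{LoginovI}, and of finite groups
acting on K3 surfaces together with their invariant lattices
\cite{BH,LPZ}. It then goes through the Gorenstein Fano threefolds of
degrees $4$, $16$, $36$ and $64$, using smoothings to bound the number of
singular points. The later paper \cite{LoginovIII} proves birational
uniqueness for all four groups. It recovers the anticanonical ring from an
invariant K3 surface, and it also builds on the classification results of
\cite{LoginovI,LPZ}.

We use none of these results, and we do not treat Gorenstein and
non-Gorenstein threefolds separately. Apart from equivariant resolution and
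the minimal model program, the only substantial input is
Kawamata--Viehweg vanishing.

Here is the idea. Call an orbit of prime divisors a \emph{mirror} if it is
fixed pointwise by an element of order four. On $X_4$ the mirrors are the
five coordinate hyperplane sections. For an invariant divisor $D$ we regard
$\sum(-1)^iH^i(X,\OO_X(D))$ as a virtual representation of $G$. An induction
on the dimension of supports shows that its dimension is odd. It also shows
that its determinant, taken modulo squares of characters, is additive in
$D$ and depends only on the coefficients of the mirrors. Principal divisors
realize every character as such a determinant, so there are at least four
mirrors. On a $G\Q$-Fano threefold the same two facts identify the mirrors
with the zero divisors of an eigenbasis of $H^0(X,-K_X)$. This basis gives
the coordinates in \eqref{eq-fermat}.

Several ingredients come from earlier work. The reduction to Fano
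threefolds follows the scheme of \cite{LoginovI,Loginov}. The idea of
finding an anticanonical section from the parity of $\chi(-K_X)$ is
Loginov's \cite[Section~4]{Loginov}. Our last step, which reads off the
equation from the action, is close to \cite[Proposition~3.9]{Loginov}, and
we exclude cones by a fixed point as in \cite{LoginovIII}. Divisibility of
Euler characteristics was related to orbit lengths by Haution
\cite{Haution} and by Koll\'ar and Zhuang \cite{KZ}, and to degrees of
closed points by Esnault, Levine and Wittenberg \cite{ELW}. Multiplying by
$1-\lambda$, for a character $\lambda$, in order to shrink supports is the
mechanism of localization in equivariant $K$-theory \cite{Segal}. What we
add is the congruence of Proposition~\ref{prop-congruence} and its use in
counting mirrors.

\textbf{Organization of the paper.}
Section~\ref{sec-prelim} fixes notation and lists the standard results that
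we need. In Section~\ref{sec-euler} we estimate equivariant Euler
characteristics and reduce the theorem to Fano threefolds.
Section~\ref{sec-divisors} establishes the congruence for invariant
divisors, and Section~\ref{sec-anticanonical} uses it to determine the
anticanonical map. Theorem~\ref{thm-main} and Corollary~\ref{cor-cremona}
are deduced in Section~\ref{sec-proofs}.

\section{Preliminaries}
\label{sec-prelim}

From now on $G=(\Z/4)^4$, written multiplicatively, and $G^\vee$ is its
group of characters. The elements of order at most two form a subgroup
$G[2]$, which is also the subgroup of squares.

\subsection{Group actions}
A \emph{$G$-variety} is a reduced projective scheme with an action of $G$.
It may be reducible, and the action may have a kernel. Threefolds are
always irreducible. A $G$-variety $V$ is \emph{$G$-irreducible} if $G$
permutes its components transitively. In that case we write $N_V$ for the
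kernel of the action. Since $G$ is abelian, an element acting trivially on
one component lies in $N_V$. A \emph{$G$-prime divisor} is the sum of the
prime divisors in one orbit, and a \emph{$G$-sheaf} is an equivariant
coherent sheaf. A function or section $s\neq0$ has \emph{weight}
$\lambda\in G^\vee$ if $g^*s=\lambda(g)s$ for all $g\in G$.

\begin{lemma}
\label{lem-actions}
Let $V$ be a $G$-irreducible $G$-variety.
\begin{enumerate}
\item If $P\in V$ is a smooth point with stabilizer $G_P$, then $G_P/N_V$
acts faithfully on $T_PV$. In particular, it embeds into $\mu_4^{\dim V}$.
\item Every character $\lambda$ of $G/N_V$ is the weight of a rational
function that is invertible on a dense invariant open subset of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of $G_P$ is linear, and hence diagonal, in suitable analytic
coordinates at $P$. This gives (1). The group $G/N_V$ acts freely on a
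general orbit, so this orbit carries a nowhere zero function of weight
$\lambda$. Extend it to an invariant affine neighbourhood of the orbit and
project to the $\lambda$-eigenspace. This gives (2), because the orbit
meets every component.
\end{proof}

\subsection{Birational geometry}
We freely use equivariant resolutions that are isomorphisms over the smooth
locus, and equivariant log resolutions of invariant ideals \cite{BM}.
Terminal threefold singularities are isolated and rational, hence
Cohen--Macaulay \cite[Chapter~5]{KM}. Thus a projective rationally
connected terminal threefold $X$ has $H^i(X,\OO_X)=0$ for $i>0$.

Consider a projective terminal threefold $X$ with a faithful action of $G$,
on which every invariant Weil divisor is $\Q$-Cartier. A
\emph{$G\Q$-Mori fiber space} is an equivariant contraction $X\to B$ onto a
normal projective variety such that $\dim B<3$, the divisor $-K_X$ is ample
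over $B$, and $\rho^G(X/B)=1$. When $B$ is a point, $X$ is a
\emph{terminal $G\Q$-Fano threefold}. Every nonzero effective invariant
divisor on it is then ample.

\begin{theorem}[{see \cite[Section~2.2]{KM} and \cite{Prokhorov}}]
\label{thm-mmp}
A rationally connected threefold $X$ with $G\subset\Bir(X)$ is
equivariantly birational to the total space of a $G\Q$-Mori fiber space.
\end{theorem}

We need two forms of the Kawamata--Viehweg vanishing theorem.

\begin{theorem}[{\cite[Theorems~1-2-3 and~1-2-5]{KMM}}]
\label{thm-kv}
Let $X$ be a projective terminal variety.
\begin{enumerate}
\item If $D$ is a $\Q$-Cartier Weil divisor and $D-K_X$ is ample, then
$H^i(X,\OO_X(D))=0$ for $i>0$.
\item If $\pi\colon Z\to X$ is a resolution and $M$ is a $\pi$-nef
$\Q$-divisor whose fractional part has simple normal crossing support, then
$R^i\pi_*\OO_Z(K_Z+\lceil M\rceil)=0$ for $i>0$.
\end{enumerate}
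\end{theorem}

\subsection{The representation ring modulo two}
Let $\Lambda=\FF_2[G^\vee]$ be the representation ring of $G$ reduced
modulo two. Let $I\subset\Lambda$ be the augmentation ideal, which consists
of the classes of even dimension. If $\varepsilon_1,\ldots,\varepsilon_4$
is any basis of $G^\vee$ over $\Z/4$ and $u_i=1+\varepsilon_i$, then
\begin{equation}
\label{eq-ring}
\Lambda=\FF_2[u_1,\ldots,u_4]/(u_1^4,\ldots,u_4^4),
\qquad I=(u_1,\ldots,u_4).
\end{equation}
For $\lambda\in G^\vee$, write $\bar\lambda$ for the class of $\lambda-1$
in $I/I^2\simeq\FF_2^4$. The map $\lambda\mapsto\bar\lambda$ is a
surjective homomorphism, and $\bar\lambda\neq0$ exactly when $\lambda$ has
order four.

\begin{lemma}
\label{lem-cancel}
Let $\lambda\in G^\vee$ have order four, let $a\in\Lambda$, and let
$1\leq j\leq3$. If $(1-\lambda)a\in I^{j+1}$, then $a\in I^j$.
\end{lemma}

\begin{proof}
Choose a basis with $\varepsilon_1=\lambda$. The graded ring
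\eqref{eq-ring} has no relations in degrees at most three, so
multiplication by $u_1$ is injective in degrees at most two.
\end{proof}

\section{Equivariant Euler characteristics}
\label{sec-euler}

For a $G$-sheaf $\F$ on a $G$-variety $W$, put
\[
\chi_G(\F)=\sum_i(-1)^i\,[H^i(W,\F)]\in\Lambda.
\]
This class is additive in exact sequences, and
$\chi_G(\F\otimes\lambda)=\lambda\chi_G(\F)$ for $\lambda\in G^\vee$. It
lies in $I$ if and only if the usual Euler characteristic $\chi(\F)$ is
even.

\subsection{Induction on the support}

\begin{lemma}
\label{lem-compare}
Let $\pi\colon W'\to W$ be an equivariant morphism of $G$-varieties that is
an isomorphism over an invariant open set $U\subset W$. Let $\F$ and $\F'$
be $G$-sheaves on $W$ and $W'$ that are equivariantly isomorphic over $U$.
Then $\chi_G(\F)-\chi_G(\F')$ is a sum of classes $\chi_G(\mathcal T)$ of
$G$-sheaves $\mathcal T$ supported in $W\setminus U$.
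\end{lemma}

\begin{proof}
By the Leray spectral sequence we may replace $\F'$ by $\pi_*\F'$ and
assume that $W'=W$. The local sections of $\F\oplus\F'$ whose restrictions
to $U$ lie in the graph of the isomorphism form a $G$-sheaf. Its
projections to $\F$ and $\F'$ have kernels and cokernels supported in
$W\setminus U$.
\end{proof}

\begin{lemma}
\label{lem-finite}
Let $k\geq1$. If a $G$-sheaf $\F$ is supported on finitely many orbits,
each of length at least $2^k$, then $\chi_G(\F)\in I^{k+1}$.
\end{lemma}

\begin{proof}
We may assume that the support is a single orbit $G/H$. Then $H^0(\F)$ is
induced from $H$. Characters of $H$ extend to $G$, so $\chi_G(\F)$ is a
multiple of the sum $\sigma$ of all characters of $G/H$. In a suitable
basis of $G^\vee$, these characters form the subgroup generated by
$\varepsilon_1,\ldots,\varepsilon_a,
\varepsilon_{a+1}^2,\ldots,\varepsilon_{a+b}^2$, where $2a+b\geq k$. Since
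$1+\varepsilon_i+\varepsilon_i^2+\varepsilon_i^3=u_i^3$ and
$1+\varepsilon_i^2=u_i^2$, the element $\sigma$ is a monomial of degree
$3a+2b\geq k+1$.
\end{proof}

\begin{proposition}
\label{prop-support}
Let $k\in\{2,3\}$. Let $W$ be a $G$-variety on which every orbit has length
at least $2^k$ and $G[2]$ has only finitely many fixed points. If $\F$ is a
$G$-sheaf on $W$ with $\dim\Supp\F\leq d$, where $0\leq d\leq2$, then
\[
\chi_G(\F)\in I^{k+1-d}.
\]
\end{proposition}

\begin{proof}
We use induction on $d$, starting from Lemma~\ref{lem-finite}. The sheaf
$\F$ is annihilated by a product of powers of the ideals of the
$G$-irreducible components of its support. Filtering $\F$ accordingly, we
may assume that it is a $G$-sheaf on a $G$-irreducible subvariety $V$ of
dimension $d\geq1$.

By hypothesis $N_V$ does not contain $G[2]$. Hence $G/N_V$ has exponent
four, and so it has a character $\lambda$ of order four. Multiplication by
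a rational function of weight $\lambda$, given by
Lemma~\ref{lem-actions}(2), identifies $\F\otimes\lambda$ with $\F$ over a
dense open subset of $V$. Lemma~\ref{lem-compare} and the induction
hypothesis give
\[
(1-\lambda)\chi_G(\F)\in I^{k+2-d}.
\]
Since $k+1-d\leq3$, Lemma~\ref{lem-cancel} completes the proof.
\end{proof}

\begin{corollary}
\label{cor-smooth}
\leavevmode
\begin{enumerate}
\item Let $G$ act faithfully on a smooth projective threefold. A $G$-sheaf
$\F$ on it with $\dim\Supp\F\leq d\leq2$ has $\chi_G(\F)\in I^{3-d}$.
\item Let $S$ be a smooth projective $G$-irreducible surface. If
$|N_S|\leq4$, then $\chi_G(\OO_S)\in I$. If $|N_S|\leq2$, then
$\chi_G(\OO_S)\in I^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), stabilizers embed into $\mu_4^3$ by Lemma~\ref{lem-actions}(1). So
orbits have length at least four and $G[2]$ has no fixed points. Apply
Proposition~\ref{prop-support} with $k=2$.

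In (2), the same lemma shows that orbits have length at least $16/|N_S|$.
If $G[2]$ fixed a curve pointwise, it would act on the tangent plane at a
point of this curve through a group of order at most two, and this would
force $|N_S|\geq8$. Apply Proposition~\ref{prop-support} with $k=2$ and
$k=3$, respectively.
\end{proof}

\subsection{Excluding fibrations}

\begin{proposition}
\label{prop-fibrations}
The base of a $G\Q$-Mori fiber space $X\to B$ with $X$ rationally connected
is a point.
\end{proposition}

\begin{proof}
Suppose that $\dim B>0$, and let $F$ be a general fiber. Then $F$ is a
smooth Fano variety and $B$ is rationally connected, so one of them is
$\PP^1$ and the other is a rational surface. The groups $N_B$ and $G/N_B$
act faithfully on $F$ and $B$, respectively. An abelian subgroup of
$\operatorname{PGL}_2(\C)$ of exponent dividing four has order at most
four. Hence a subgroup or a quotient of $G$ of order at least $64$ acts
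faithfully on a smooth projective rational surface $S$. Every subgroup of a
finite abelian group is isomorphic to a quotient of it, so in both cases
$G$ acts on $S$ with $|N_S|\leq4$. As $\chi(\OO_S)=1$, this contradicts
Corollary~\ref{cor-smooth}(2).
\end{proof}

\section{Invariant divisors}
\label{sec-divisors}

In this section $X$ is a projective rationally connected terminal threefold
with a faithful action of $G$. In particular, $\chi_G(\OO_X)=1$.

\subsection{Fixed points}
The next proof is a standard multiplier ideal computation. For a related
argument, see \cite[Section~5]{KZ}.

\begin{lemma}
\label{lem-no-fixed}
The group $G$ has no fixed point on $X$.
\end{lemma}

\begin{proof}
Suppose that $P$ is a fixed point, with ideal sheaf $\mathfrak m$. Let
$\pi\colon Z\to X$ be an equivariant log resolution of $\mathfrak m$, with
exceptional prime divisors $E_i$. Write $K_Z=\pi^*K_X+\sum a_iE_i$ and
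$\mathfrak m\OO_Z=\OO_Z(-F)$, where $F=\sum b_iE_i$. Put
\[
c=\min_{b_i>0}\frac{a_i+1}{b_i},
\qquad D=\sum\lceil a_i-cb_i\rceil E_i.
\]
The divisor $D$ is invariant and exceptional, it satisfies $D\geq-F$, and
some divisor over $P$ has coefficient $-1$ in it. Therefore
$\pi_*\OO_Z(D)=\mathfrak m$. The higher direct images vanish by
Theorem~\ref{thm-kv}(2) with $M=-\pi^*K_X-cF$. Thus
$\chi(\OO_Z(D))=\chi(\mathfrak m)=0$. On the other hand, $\OO_Z(D)$ and
$\OO_Z$ agree outside a surface. By Lemma~\ref{lem-compare} and
Corollary~\ref{cor-smooth}(1), the number $\chi(\OO_Z(D))$ has the same
parity as $\chi(\OO_Z)=1$, a contradiction.
\end{proof}

\subsection{Mirrors and the main congruence}
Let $E\subset X$ be a $G$-prime divisor. By Lemma~\ref{lem-actions}(1), the
group $N_E$ acts faithfully on the normal line to $E$ at a general point,
so it is cyclic of order $1$, $2$ or $4$. We call $E$ a \emph{mirror} if
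$|N_E|=4$.

\begin{lemma}
\label{lem-singular}
If $\F$ is a $G$-sheaf on $X$ with $\dim\Supp\F\leq d$, where
$d\in\{1,2\}$, then $\chi_G(\F)\in I^{3-d}$. If a $G$-prime divisor $E$ is
not a mirror, then $\chi_G(\OO_E)\in I^2$.
\end{lemma}

\begin{proof}
Take an equivariant resolution $\pi\colon Z\to X$ that is an isomorphism
outside the finite singular set of $X$. Let $\F'$ be the quotient of
$\pi^*\F$ by the sections supported on the exceptional locus, so that
$\dim\Supp\F'\leq d$. Lemmas~\ref{lem-compare}, \ref{lem-finite}
and~\ref{lem-no-fixed} give $\chi_G(\F)\equiv\chi_G(\F')\pmod{I^2}$. The
first claim now follows from Corollary~\ref{cor-smooth}(1).

Let $S\to E$ be an equivariant resolution. By Lemma~\ref{lem-compare} and
the first claim, $\chi_G(\OO_E)\equiv\chi_G(\OO_S)\pmod{I^2}$. Since
$|N_S|=|N_E|\leq2$, the second claim follows from
Corollary~\ref{cor-smooth}(2).
\end{proof}

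Invariant Weil divisors form a free abelian group on the $G$-prime
divisors. Define a homomorphism $\delta$ from this group to $I/I^2$ by
\[
\delta\Bigl(\sum m_EE\Bigr)=\sum m_E\,\chi_G(\OO_E)\bmod I^2.
\]
By Lemma~\ref{lem-singular}, this makes sense, and $\delta(E)=0$ unless $E$
is a mirror.

For an invariant divisor $D$, we let $G$ act on $\OO_X(D)$ through its
action on rational functions. We take for $K_X$ the divisor of an invariant
rational $3$-form, pulled back from $X/G$. With this choice, the actions on
$\OO_X(\pm K_X)$ are the natural actions on $3$-forms and on $3$-vector
fields.

\begin{proposition}
\label{prop-congruence}
Every invariant Weil divisor $D$ on $X$ satisfies
\begin{equation}
\label{eq-congruence}
\chi_G(\OO_X(D))\equiv1+\delta(D)\pmod{I^2}.
\end{equation}
Consequently:
\begin{enumerate}
\item $\chi(\OO_X(D))$ is odd;
\item $\delta(K_X)=0$, and $\delta(\dv f)=\bar\lambda$ for every rational
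function $f$ of weight $\lambda$;
\item there are at least four mirrors on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a $G$-prime divisor. Then $\mathcal Q=\OO_X(D)/\OO_X(D-E)$ is a
$G$-sheaf on $E$ of generic rank one. Its space of rational sections
contains an eigenvector, say of weight $\nu$. This section is nonzero on
every component of $E$, so it identifies $\OO_E\otimes\nu$ with
$\mathcal Q$ over a dense open subset of $E$. Lemmas~\ref{lem-compare}
and~\ref{lem-singular} give
\[
\chi_G(\mathcal Q)\equiv\nu\chi_G(\OO_E)\equiv\chi_G(\OO_E)\pmod{I^2},
\]
where the second congruence holds because $\nu-1$ and $\chi_G(\OO_E)$ both
lie in $I$. Hence \eqref{eq-congruence} holds for $D$ if and only if it
holds for $D-E$. It holds for $D=0$, and therefore for all $D$.

Statement (1) is immediate. By Serre duality, the only nonzero cohomology
group of $\OO_X(K_X)$ is $H^3\simeq\C$, with the trivial action. Thus
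$\delta(K_X)=0$. The sheaf $\OO_X(-\dv f)=f\OO_X$ is isomorphic to
$\OO_X\otimes\lambda$, so its class $\chi_G$ equals $\lambda$. This proves
(2). By (2) and Lemma~\ref{lem-actions}(2), the map $\delta$ is onto
$I/I^2\simeq\FF_2^4$. Its image is spanned by its values on the mirrors,
which proves (3).
\end{proof}

\section{The anticanonical system}
\label{sec-anticanonical}

Now let $X$ be a rationally connected terminal $G\Q$-Fano threefold. By
Theorem~\ref{thm-kv}(1), the sheaf $\OO_X(-K_X)$ has no higher cohomology.
So $h^0(X,-K_X)$ is odd by Proposition~\ref{prop-congruence}(1). Choose an
eigenbasis $s_0,\ldots,s_n$ of $H^0(X,-K_X)$, where $n\geq0$ is even. Let
$\lambda_j$ be the weight of $s_j$, and let $S_j\in|-K_X|$ be its zero
divisor. The divisors $S_j$ are invariant and pairwise distinct.
Proposition~\ref{prop-congruence}(2) and \eqref{eq-congruence} give
\begin{equation}
\label{eq-weights}
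\delta(S_j)=\bar\lambda_j,
\qquad
\bar\lambda_0+\dots+\bar\lambda_n=\delta(-K_X)=0.
\end{equation}

\begin{proposition}
\label{prop-mirrors}
The mirrors of $X$ are exactly $S_0,\ldots,S_n$. Moreover, $n=4$, and the
map $g\mapsto\operatorname{diag}(\lambda_0(g),\ldots,\lambda_4(g))$ induces
an isomorphism $G\to\mu_4^5/\mu_4$. It takes $N_{S_j}$ to the image of the
$j$-th factor $\mu_4$.
\end{proposition}

\begin{proof}
First, each $S_j$ is $G$-prime. Otherwise $S_j=D+D'$ with $D$ and $D'$
nonzero, effective and invariant. Then $-D-K_X\sim D'$ is ample, so
$\OO_X(-D)$ has no higher cohomology. It has no sections either, contrary
to Proposition~\ref{prop-congruence}(1).

Let $E$ be a mirror. At a general point of $E$ there are analytic
coordinates in which $E=\{z_1=0\}$ and a generator $g_E$ of $N_E$ acts by
$(z_1,z_2,z_3)\mapsto(\zeta z_1,z_2,z_3)$. In these coordinates
\[
s_j=z_1^a\,h\;\partial_{z_1}\wedge\partial_{z_2}\wedge\partial_{z_3},
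\]
where $h$ is a unit and $a$ is the coefficient of $E$ in $S_j$. Hence
$\lambda_j(g_E)=\zeta^{a-1}$. As $S_j$ is $G$-prime, we get
\begin{equation}
\label{eq-reflection}
\lambda_j(g_E)=
\begin{cases}
1&\text{if }E=S_j,\\
\zeta^{-1}&\text{if }E\neq S_j.
\end{cases}
\end{equation}

If $E$ were none of the $S_j$, the character $\lambda_0\cdots\lambda_n$
would take the value $\zeta^{-(n+1)}$ at $g_E$. Since $n+1$ is odd, this
character would have order four, contrary to \eqref{eq-weights}. So every
mirror is one of the $S_j$. Conversely, for each $j$ there is a mirror
$E\neq S_j$ by Proposition~\ref{prop-congruence}(3). Then $\lambda_j$ has
order four by \eqref{eq-reflection}. Thus
$\delta(S_j)=\bar\lambda_j\neq0$, and $S_j$ is a mirror.

There are at least four mirrors and $n$ is even, so $n\geq4$. By
\eqref{eq-reflection}, the homomorphism $G\to\mu_4^{n+1}/\mu_4$ given by
the $\lambda_j$ sends $g_{S_j}$ to the class of
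$\operatorname{diag}(1,\ldots,\zeta,\ldots,1)$, with $\zeta$ in position
$j$. It is therefore surjective. Comparing the orders $4^4$ and $4^n$, we
see that $n=4$ and that it is an isomorphism.
\end{proof}

\begin{proposition}
\label{prop-fermat}
After rescaling the $s_j$, the map $\varphi=(s_0:\ldots:s_4)$ is an
isomorphism from $X$ onto $X_4$. It identifies $G$ with the diagonal group
$\mu_4^5/\mu_4\subset\Aut(X_4)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-mirrors}, any four of the groups $N_{S_j}$
generate $G$. So by Lemma~\ref{lem-no-fixed}, no four of the divisors $S_j$
have a common point. In particular, $-K_X$ is Cartier and $|-K_X|$ has no
base points. Since $-K_X$ is ample, $\varphi$ is a finite morphism onto an
irreducible hypersurface $Y\subset\PP^4$, and $Y$ contains none of the five
coordinate points. The Riemann--Roch formula
$h^0(X,-K_X)=\frac12(-K_X)^3+3$ gives
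\[
\deg\varphi\cdot\deg Y=(-K_X)^3=4.
\]

The hypersurface $Y$ is invariant under $\mu_4^5$. Hence, for each $j$, the
exponents of $x_j$ in the monomials of its equation are congruent to each
other modulo four. The equation is irreducible and $s_j\neq0$, so it is not
divisible by $x_j$. All exponents are therefore multiples of four. It
follows that $Y=\{\sum a_jx_j^4=0\}$ and $\deg\varphi=1$. No $a_j$
vanishes, because $Y$ contains no coordinate point. After rescaling,
$Y=X_4$. Finally, a finite birational morphism onto a smooth variety is an
isomorphism.
\end{proof}

\section{Proof of the main results}
\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-mmp} and Proposition~\ref{prop-fibrations}, there is an
equivariant birational map from $X$ to a terminal $G\Q$-Fano threefold
$X'$. If $X$ is already such a threefold, we take the identity map. Let
$\varphi$ be its composition with the isomorphism $X'\to X_4$ of
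Proposition~\ref{prop-fermat}. Conjugation by $\varphi$ maps $G$
isomorphically onto $\mu_4^5/\mu_4$, which is the copy of $G$ acting on
\eqref{eq-fermat}. This defines $\alpha$.
\end{proof}

In the Fano case any other choice of $\varphi$ is an isomorphism as well,
since $\Bir(X_4)=\Aut(X_4)$ by the theorem of Iskovskikh and Manin
\cite{IM}.

\begin{proof}[Proof of Corollary~\ref{cor-cremona}]
If there were such a subgroup, Theorem~\ref{thm-main} for $X=\PP^3$ would
make $X_4$ rational. No smooth quartic threefold is rational \cite{IM}.
\end{proof}

\end{document}
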